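\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\eps{\varepsilon}
\def\supp{\operatorname{supp}}
\def\SO{\operatorname{SO}}
\def\bms{m^{\operatorname{BMS}}}
\def\tbms{\tilde m^{\operatorname{BMS}}}
\def\br{m^{\operatorname{BR}}}
\def\tbr{\tilde m^{\operatorname{BR}}}
\def\nb{\mathcal N}
\def\1{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[A short proof of effective equidistribution]{A short proof of effective equidistribution of horospherical flows on geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

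\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tamam and Warren that horospherical orbits of Diophantine points in $\SO(n,1)^\circ/\Gamma$ equidistribute at a polynomial rate, for geometrically finite $\Gamma$ with exponentially mixing frame flow. Apart from mixing, the only measure estimate we quote is the shadow lemma. The theorem for Haar averages follows from the one for Patterson--Sullivan averages by a single convolution. We also correct the range of radii in the original statement, and show that the corrected range is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $n\ge2$ and let $G=\SO(n,1)^\circ$, the identity component of the isometry group of $\H^n$. Fix a Zariski dense, geometrically finite subgroup $\Gamma<G$ of infinite covolume, and put $X=G/\Gamma$. Our subject is the speed at which orbits of the expanding horospherical subgroup $U=\{u_t:t\in\R^{n-1}\}$ equidistribute in $X$.

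For lattices, the qualitative theory is due to Dani and Smillie \cite{DS} and, in general, to Ratner \cite{Ratner}. Rates for horocycle flows were found by Burger \cite{Burger}, Flaminio and Forni \cite{FF}, and Str\"ombergsson \cite{Str}, among others.

In infinite volume the limiting measure is the Burger--Roblin (BR) measure $\br$ \cite{Burger,Roblin,Winter}, and orbit integrals must be normalized by the Patterson--Sullivan (PS) measure $\mu_x$ of the orbit $Ux$. Equidistribution in this form was proved by Maucourant and Schapira \cite{MS} for surfaces and by Mohammadi and Oh \cite{MOjoin} in all dimensions. Edwards \cite{Edwards} obtained rates for surfaces by spectral methods. Tamam and Warren \cite{TW} obtained rates in all dimensions under the following hypothesis. Here $\{a_s\}$ is the frame flow, $\bms$ is the Bowen--Margulis--Sullivan (BMS) probability measure, and $S_\ell$ is the $L^2$ Sobolev norm of order $\ell$.

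\begin{assumption}[Exponential mixing]\label{ass:mix}
There are $c,\kappa_0>0$ and $\ell\in\N$ such that, whenever $\psi,\varphi\in C_c^\infty(X)$ and $s>0$,
\[
\left|\int_X\psi(a_sz)\varphi(z)\,d\bms(z)-\bms(\psi)\bms(\varphi)\right|\le c\,S_\ell(\psi)S_\ell(\varphi)e^{-\kappa_0s}.
\]
\end{assumption}

Their theorems concern points whose backward geodesic does not escape too quickly. Let $\Lambda$ be the limit set of $\Gamma$, and let $\mathcal C_0\subset X$ be the compact part of a thick-thin decomposition. All notation is explained in \S\ref{sec:notation}.

\begin{definition}[\cite{TW}]\label{def:dioph}
Let $0<\eps<1$ and $s_0\ge1$. A point $x\in X$ is \textbf{$(\eps,s_0)$-Diophantine} if $x^-\in\Lambda$ and $d(\mathcal C_0,a_{-s}x)<(1-\eps)s$ for every $s\ge s_0$.
\end{definition}

We give a new proof of the two main theorems of \cite{TW}, in the following form. We write $B(r)=[-r,r]^{n-1}$.

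\begin{theorem}\label{thm:PS}
Under Assumption \ref{ass:mix}, there are $\ell\in\N$ and $\kappa,C>0$, depending only on $\Gamma$, with the following property. For each $\psi\in C_c^\infty(X)$ there is $c=c(\Gamma,\supp\psi)$ such that, if $x$ is $(\eps,s_0)$-Diophantine and $r\ge Ce^{(2-\eps)s_0}$, then
\begin{equation}\label{eq:PS}
\left|\frac1{\mu_x(B(r))}\int_{B(r)}\psi(u_tx)\,d\mu_x(t)-\bms(\psi)\right|\le c\,S_\ell(\psi)\,r^{-\kappa\eps}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:Haar}
With the hypotheses and quantifiers of Theorem \ref{thm:PS},
\begin{equation}\label{eq:Haar}
\left|\frac1{\mu_x(B(r))}\int_{B(r)}\psi(u_tx)\,dt-\br(\psi)\right|\le c\,S_\ell(\psi)\,r^{-\kappa\eps}.
\end{equation}
\end{theorem}

One point differs from \cite{TW}, where the range of radii is printed as $r\gg s_0$. With that range the statements are false. The Diophantine condition concerns times $s\ge s_0$, whereas the radius $r$ corresponds to the time $\log r$. In \S\ref{sec:range} we give counterexamples, and show that the range $r\ge Ce^{(2-\eps)s_0}$ is optimal up to the value of $C$. In every other respect, Theorems \ref{thm:PS} and \ref{thm:Haar} contain the statements of \cite{TW}, with exponent $\kappa(\Gamma,\eps)=\kappa\eps$.

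Both theorems come from a bound which needs no Diophantine condition, and whose shape is familiar from \cite{Str,Edwards}. Let $H(x)\ge1$ be the exponential of the depth of $x$ in the cusps. The notation $\ll$ and $\asymp$ hides constants that depend only on $\Gamma$ and on any subscripts.

\begin{theorem}\label{thm:general}
Under Assumption \ref{ass:mix}, there are $\ell\in\N$ and $\kappa>0$, depending only on $\Gamma$, such that the following holds. Let $\psi\in C_c^\infty(X)$ be supported in a compact set $Q$. Suppose that $x^-\in\Lambda$, that $r\ge1$, and that $B(r/2)$ meets $\supp\mu_x$. Then the left sides of \eqref{eq:PS} and \eqref{eq:Haar} are
\[
\ll_Q S_\ell(\psi)\left(\frac{H(a_{-\log r}x)}{r}\right)^{\kappa}.
\]
\end{theorem}

Mixing is used once, to equidistribute translates of a smoothly weighted piece of horosphere. Put $\Omega=\supp\bms$.

\begin{theorem}\label{thm:translates}
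Under Assumption \ref{ass:mix}, there are $\ell\in\N$ and $\kappa_1>0$, depending only on $\Gamma$, such that the following holds. Let $\psi\in C_c^\infty(X)$ be supported in a compact set $Q$, and let $f\in C^\infty(\R^{n-1})$ be supported in $B(1)$. Then for $y\in\Omega$ and $s\ge0$,
\begin{multline*}
\left|\int f(t)\psi(a_su_ty)\,d\mu_y(t)-\mu_y(f)\bms(\psi)\right|\\
\ll_Q S_\ell(\psi)\|f\|_{C^\ell}\min\{1,H(y)e^{-\kappa_1s}\}\,\mu_y(B(1)).
\end{multline*}
\end{theorem}

To pass from smooth weights to cubes we need to know that little PS mass lies near a face. The next theorem, which does not use mixing, provides this. We write $\nb(L,\xi)$ for the closed $\xi$-neighborhood of $L$ in the max norm.

\begin{theorem}\label{thm:planes}
There is $\alpha=\alpha(\Gamma)>0$ such that for all $y\in\Omega$, all affine hyperplanes $L\subset\R^{n-1}$ and all $\xi>0$,
\[
\mu_y\big(B(1)\cap\nb(L,\xi)\big)\le2\,\big(\xi H(y)\big)^\alpha\,\mu_y(B(1)).
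\]
\end{theorem}

The outline of the proof of Theorem \ref{thm:PS} is that of \cite{TW}: cut the orbit into pieces of intermediate size, show that most pieces are not deep in a cusp, and apply Margulis' thickening argument \cite{Margulis,KM} to each. As far as we know, \cite{TW} contains the only earlier proof in this generality. We simplify it in four places.

\begin{enumerate}
\item Nondivergence is proved in \cite{TW} with $(C,\alpha)$-good functions, following \cite{KLW}. We sum the shadow lemma over disjoint horoballs and get a moment bound. The idea of working one horoball at a time is Schapira's \cite{SchND}.

\item The boundary estimates of \cite{TW} rest on the friendliness and global decay theorems of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. We prove Theorem \ref{thm:planes} directly, by a short induction on scales driven by the same moment bound. For $y$ in a compact set it is essentially \cite[Lemma 3.8]{DFSU}. Induction on scales is the usual way to prove such estimates; for related results, proved with a Margulis function, see Khalil \cite{Khalil}.

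\item We normalize the thickening bump by its own integral, and we periodize it without asking that its support inject into $X$. This removes the admissible boxes and the regularity estimates for the transverse measure.

\item In \cite{TW}, Theorem \ref{thm:Haar} requires a second theorem on translates, based on the transversal intersection lemmas of \cite{MOmatrix}, and a second covering argument. We apply Theorem \ref{thm:PS} to one auxiliary function. The reason this works is that $\bms$ and $\br$ share a transverse measure, as exploited in \cite{Roblin,OS}. Related averaging identities appear in \cite{SchQI} and \cite{Oh}.
\end{enumerate}

Section \ref{sec:mixing} recalls the status of Assumption \ref{ass:mix}, and \S\ref{sec:notation} collects standard facts. Nondivergence is proved in \S\ref{sec:nondiv}, Theorem \ref{thm:planes} in \S\ref{sec:planes}, and Theorem \ref{thm:translates} in \S\ref{sec:translates}. Sections \ref{sec:PS} and \ref{sec:Haar} prove the two halves of Theorem \ref{thm:general}, and with them Theorems \ref{thm:PS} and \ref{thm:Haar}. The appendix, \S\ref{sec:range}, discusses the range of $r$.

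\section{Known Exponential Mixing Results}\label{sec:mixing}

Exponential mixing of the frame flow was proved by Mohammadi and Oh \cite{MOmatrix} under a spectral gap hypothesis, and by Sarkar and Winter \cite{SW} for convex cocompact groups. Li, Pan and Sarkar \cite[Theorem 1.1]{LPS} then proved it for every torsion-free, Zariski dense, geometrically finite $\Gamma$, with H\"older norms in place of $S_\ell$.

We apply mixing only in \eqref{eq:usemix}, and the bounds used there also hold for the $C^1$ norms of the two functions. Thus, as observed in \cite{LPS} for the results of \cite{TW}, the theorems above are unconditional when $\Gamma$ is torsion-free.

\section{Notation and Preliminaries}\label{sec:notation}

Write $\H^n=K\backslash G$ with $K$ maximal compact, let $\pi:G\to\H^n$ be the projection, and put $o=\pi(e)$. We give $G$ a right invariant, left $K$-invariant Riemannian metric $d$ inducing the hyperbolic metric. It descends to $X$. The group $A=\{a_s\}$ moves frames along geodesics at unit speed, and $g^\pm=\lim_{s\to\pm\infty}\pi(a_sg)$. Let $M$ be the centralizer of $A$ in $K$. We have $a_su_ta_{-s}=u_{e^st}$.

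Fix $k_0\in K$ with $k_0a_sk_0^{-1}=a_{-s}$. Put $v_t=k_0^{-1}u_tk_0$, $\tilde U=\{v_t\}$ and $P=MA\tilde U$. Then $(u_tg)^-=g^-$, and $(pg)^+=g^+$ for $p\in P$. The closed $\eta$-neighborhood of $e$ in $P$ is denoted by $P_\eta$.

In $\R^{n-1}$, $B(t,\rho)=t+B(\rho)$ is a closed cube and $|\cdot|$ is the Euclidean norm. For $x$ in $G$ or $X$, put
\[
x_{t,\rho}=a_{-\log\rho}u_tx\qquad(t\in\R^{n-1},\ \rho>0).
\]
We scale the parameter $t$ so that, for every $g\in G$, the map $(t,\rho)\mapsto\pi(g_{t,\rho})$ is an isometry from the upper half-space onto $\H^n$. This changes $r$ in the theorems only by a constant factor. We call this map the \emph{chart of $g$}. On the boundary it sends $t$ to $(u_tg)^+$ and $\infty$ to $g^-$.

Derivatives on $G$ and $X$ are taken along right invariant vector fields, and $S_\ell(\psi)$ is the sum of the $L^2$ norms, for Haar measure, of the derivatives of order at most $\ell$. We increase the $\ell$ of Assumption \ref{ass:mix} so that $\ell>1+\frac12\dim G$. Sobolev embedding then gives $\|\psi\|_{C^1}\ll_QS_\ell(\psi)$ for $\psi$ supported in a compact set $Q$.

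\subsection{Patterson--Sullivan and Lebesgue Measures}

Let $\delta>0$ be the critical exponent of $\Gamma$, and let $\nu$ be the PS measure on $\partial\H^n$ seen from $o$. Its support is $\Lambda$, and $\Gamma$ acts ergodically on $(\partial\H^n\times\partial\H^n,\nu\times\nu)$ \cite{Sullivan}. Let $b_\zeta(z,z')=\lim_{w\to\zeta}\big(d(z,w)-d(z',w)\big)$ be the Busemann function. For $g\in G$, define a measure on $\R^{n-1}$ by
\begin{equation}\label{eq:defmu}
d\mu_g(t)=e^{\delta b_{(u_tg)^+}(o,\pi(u_tg))}\,d\nu((u_tg)^+).
\end{equation}
It depends only on $x=g\Gamma$, so we also call it $\mu_x$. Its support is $\{t:(u_tg)^+\in\Lambda\}$. Replacing $\nu$ by the visual measure and $\delta$ by $n-1$ gives a fixed multiple of Lebesgue measure, denoted by $dt$. From the definitions,
\begin{equation}\label{eq:scale}
\int F\,d\mu_x=\rho^\delta\int F(t_0+\rho t)\,d\mu_{x_{t_0,\rho}}(t),
\qquad u_{t_0+\rho t}\,x=a_{\log\rho}\,u_t\,x_{t_0,\rho}.
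\end{equation}

The following is the usual conformality of these measures.

\begin{lemma}\label{lem:conformal}
Let $R>0$. For $h$ in a neighborhood of $e$ in $G$ and $t\in B(R+1)$, there are $q\in P$, $\tau\in\R^{n-1}$ and $J>0$, depending smoothly on $(h,t)$ and equal to $e$, $t$ and $1$ when $h=e$, such that $u_\tau h=qu_t$ and
\[
\int F\,d\mu_{hx}=\int_{B(R+1)}F(\tau)\,J\,d\mu_x(t)
\]
for all $x\in X$ and all bounded Borel $F$ supported in $B(R)$. In particular, $x\mapsto\mu_x(\chi)$ is smooth for every $\chi\in C_c^\infty(\R^{n-1})$.
\end{lemma}

\begin{proof}
Multiplication $P\times U\to G$ is a diffeomorphism onto an open set. So for $h$ near $e$ we can write $u_th^{-1}=q^{-1}u_\tau$, and $t\mapsto\tau$ maps $B(R+1)$ injectively onto a set containing $B(R)$. The frames $u_\tau hg=qu_tg$ and $u_tg$ have the same forward endpoint. If $q\in Ma_s\tilde U$, the ratio of the densities \eqref{eq:defmu} at these two frames is $J=e^{\delta s}$, whatever $g$ is. For the last assertion, differentiate in $h$ under the integral sign.
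\end{proof}

\subsection{Thick-thin Decomposition and the Height Function}

Let $\Omega=\{x\in X:x^\pm\in\Lambda\}$. Note that $x_{t,\rho}\in\Omega$ if $x^-\in\Lambda$ and $t\in\supp\mu_x$.

By \cite{Bowditch}, there is a $\Gamma$-invariant family of disjoint open horoballs, based at the parabolic points, such that the part $\mathcal C_0$ of $\Omega$ lying outside them is compact. For $z\in\H^n$, let $\log H(z)$ be the distance from $z$ to the complement of their union. This function is $1$-Lipschitz and $\Gamma$-invariant, and we regard $H$ also as a function on $X$. If there are no cusps, $H\equiv1$. The cusps are finite in number and bounded, so
\begin{equation}\label{eq:height}
\log H(y)=d(\pi(y),o\Gamma)+O(1)\qquad(y\in\Omega).
\end{equation}
In particular, $\{y\in\Omega:H(y)\le R\}$ is compact for every $R$.

Let $k(y)$ be the rank of the cusp containing $y$, and put $k(y)=0$ outside the cusps. The rank $k$ of any cusp satisfies $1\le k<2\delta$. We use the shadow lemma of Sullivan and Stratmann--Velani \cite[Theorem 2]{SV}, in its horospherical form (see \cite[Proposition 5.1 and Remark 5.2]{MS} and \cite[\S5]{MOjoin}).

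\begin{proposition}[Shadow lemma]\label{prop:shadow}
For all $y\in\Omega$ we have $\mu_y(B(1))\asymp H(y)^{k(y)-\delta}$.
\end{proposition}

\begin{corollary}\label{cor:doubling}
There is $\sigma>0$ such that, for $x^-\in\Lambda$, $t\in\supp\mu_x$, $\rho>0$ and $0<\theta\le1$,
\begin{equation}\label{eq:doubling}
\theta^{2\delta}\ll\frac{\mu_x(B(t,\theta\rho))}{\mu_x(B(t,\rho))}\ll\theta^\sigma.
\end{equation}
\end{corollary}

\begin{proof}
Choose $0<\sigma\le\delta$ with $|k-\delta|\le\delta-\sigma$ for every cusp rank $k$. The function $(k-\delta)\log H$ on $\H^n$ vanishes outside the horoballs, so it is $(\delta-\sigma)$-Lipschitz. By \eqref{eq:scale} and Proposition \ref{prop:shadow}, $\mu_x(B(t,\rho))\asymp\rho^\delta H(x_{t,\rho})^{k(x_{t,\rho})-\delta}$. The points $(t,\rho)$ and $(t,\theta\rho)$ are at distance $|\log\theta|$, and the claim follows.
\end{proof}

We call the left inequality in \eqref{eq:doubling} \emph{doubling}. The right inequality shows that $\nu$ has no atoms.

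\begin{lemma}\label{lem:support}
There is $C_1\ge1$ such that $\supp\mu_x$ meets $B(C_1e^{d(\mathcal C_0,x)})$ for every $x\in X$.
\end{lemma}

\begin{proof}
Work in the chart of a lift of $x$. Some geodesic with both endpoints in $\Lambda$ contains a point $(t,\rho)$ at distance $D\le d(\mathcal C_0,x)$ from $(0,1)$. We have
\[
\cosh D=\frac{|t|^2+\rho^2+1}{2\rho}\ge\max\{|t|,\rho/2\}.
\]
The geodesic is a semicircle or a vertical line, so one of its endpoints is within Euclidean distance $\rho$ of $t$. This endpoint lies in $\supp\mu_x$ and has norm at most $3\cosh D$.
\end{proof}

\subsection{Bowen--Margulis--Sullivan and Burger--Roblin Measures}

For $g\in G$ define a measure on $P$ by
\[
d\lambda_g(ma_sv_t)=e^{-\delta s}\,dm\,ds\,d\mu_{k_0g}(t),
\]
where $dm$ is the Haar probability measure on $M$. The lifts to $G$ of the BMS and BR measures are given, for any $g$, by
\begin{equation}\label{eq:product}
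\begin{aligned}
\tbms(F)&=\int_P\int F(u_tpg)\,d\mu_{pg}(t)\,d\lambda_g(p),\\
\tbr(F)&=\int_P\int F(u_tpg)\,dt\,d\lambda_g(p).
\end{aligned}
\end{equation}
These are the usual definitions in Hopf coordinates, written as iterated integrals \cite{Roblin,MOjoin}. We scale $\nu$ so that $\bms(X)=1$. The support of $\bms$ is $\Omega$.

If $y=g\Gamma\in\Omega$, then $k_0y\in\Omega$ and $H(k_0y)=H(y)$. So Proposition \ref{prop:shadow} and doubling give, for $0<\eta\le1$,
\begin{equation}\label{eq:lower}
\mu_y(B(1))\gg H(y)^{-\delta},\qquad\lambda_g(P_\eta)\gg\eta^{\dim MA+2\delta}H(y)^{-\delta}.
\end{equation}

\section{Quantitative Nondivergence}\label{sec:nondiv}

Put $c_0=1/(10n)$ and $\beta=\min\{1,\sigma/4\}$. We show that, however deep $y$ lies in a cusp, the height has a bounded moment at all scales below $c_0/H(y)$.

\begin{theorem}\label{thm:nondiv}
If $y\in\Omega$ and $0<\rho\le c_0/H(y)$, then
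\[
\int_{B(2)}H(y_{t,\rho})^\beta\,d\mu_y(t)\ll\mu_y(B(1)).
\]
\end{theorem}

\begin{proof}
Work in the chart of a lift of $y$, and write $H(t,\rho)$ for $H(y_{t,\rho})$. The horoballs cut the horizontal plane at level $\rho$ in disjoint \emph{slices}, and $H(t,\rho)=1$ off the slices. A horoball based at $\infty$ cannot meet this plane, since that would force $H(y)=H(0,1)>1/\rho$.

Consider a horoball with base point $\zeta\in\R^{n-1}$ and Euclidean diameter $D>\rho$. At every point $(t,\rho')$ of the upper half-space,
\begin{equation}\label{eq:horoball}
H(t,\rho')\ge\frac{D\rho'}{|t-\zeta|^2+\rho'^2},
\end{equation}
with equality inside the horoball. Its slice is $V=\{t:|t-\zeta|<R\}$, where $R^2=D\rho-\rho^2$. On $V$,
\[
H(t,\rho)=\frac{R^2+\rho^2}{|t-\zeta|^2+\rho^2}\le\frac{R^2}{|t-\zeta|^2}.
\]
Since $\zeta\in\supp\mu_y$, \eqref{eq:doubling} gives $\mu_y\{|t-\zeta|\le2^{-j}R\}\ll2^{-j\sigma}\mu_y(V)$ for $j\ge0$. Hence
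\begin{equation}\label{eq:slice}
\int_VH(t,\rho)^\beta\,d\mu_y(t)\ll\sum_{j\ge0}2^{2j\beta-j\sigma}\mu_y(V)\ll\mu_y(V).
\end{equation}

Suppose that $V$ meets $B(2)$. If $R\ge1$, then $|\zeta|\le(1+2\sqrt{n-1})R$, so $|\zeta|^2+1<10nR^2$. As $D>R^2/\rho$, \eqref{eq:horoball} at $(0,1)$ gives $H(y)>c_0/\rho$, contrary to hypothesis. So $R<1$ and $V\subset B(4)$. Summing \eqref{eq:slice} over these disjoint slices shows that the integral is $\ll\mu_y(B(4))\ll\mu_y(B(1))$.
\end{proof}

We say that a family of cubes has \emph{bounded overlap} if no point lies in more than $7^{n-1}$ of them.

\begin{corollary}\label{cor:sum}
Let $y$ and $\rho$ be as in Theorem \ref{thm:nondiv}. If $t_i\in B(1)$ and the cubes $B(t_i,\rho)$ have bounded overlap, then
\[
\sum_iH(y_{t_i,\rho})^\beta\,\mu_y(B(t_i,\rho))\ll\mu_y(B(1)).
\]
\end{corollary}

\begin{proof}
The cubes lie in $B(2)$, and $H(y_{t,\rho})\asymp H(y_{t_i,\rho})$ for $t\in B(t_i,\rho)$ because $\log H$ is Lipschitz.
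\end{proof}

\section{Decay of the PS Measure Near Hyperplanes}\label{sec:planes}

In this section we prove Theorem \ref{thm:planes}. We start from the qualitative statement, which goes back to Flaminio and Spatzier \cite{FS}, and recall its standard proof.

\begin{lemma}\label{lem:null}
We have $\mu_x(L)=0$ for every $x\in X$ and every affine hyperplane $L$.
\end{lemma}

\begin{proof}
Call the boundary of a totally geodesic subspace of $\H^n$, of dimension between $1$ and $n-1$, a sphere. It suffices to show that spheres are $\nu$-null. If not, let $S$ be a sphere of positive measure and of least dimension. By minimality and the absence of atoms, distinct $\Gamma$-translates of $S$ meet in null sets. By Zariski density, $S\gamma_0\ne S$ for some $\gamma_0\in\Gamma$. Then $S\times S\gamma_0$ and the invariant set $\bigcup_{\gamma\in\Gamma}S\gamma\times S\gamma$ both have positive measure, but their intersection is null. This contradicts ergodicity.
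\end{proof}

For $y\in\Omega$ and $\xi>0$, define
\[
w(y,\xi)=\sup_L\frac{\mu_y(B(1)\cap\nb(L,\xi))}{\mu_y(B(1))},
\qquad W(\xi)=\sup_{y\in\Omega}w\big(y,\xi/H(y)\big).
\]
Both are at most $1$ and nondecreasing in $\xi$, and $w(y,\xi)\le W(\xi H(y))$. Theorem \ref{thm:planes} says that $W(\xi)\le2\xi^\alpha$.

\begin{lemma}\label{lem:compact}
As $\xi\to0$, $w(z,\xi)\to0$ uniformly for $z$ in compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:lower}, there are $c>0$, $z_j\to z$, $L_j\to L$ and $\xi_j\to0$ with $\mu_{z_j}(B(1)\cap\nb(L_j,\xi_j))\ge c$. If $\chi\in C_c^\infty(\R^{n-1})$ is nonnegative and equals $1$ near $B(1)\cap L$, then $\mu_z(\chi)=\lim_j\mu_{z_j}(\chi)\ge c$ by Lemma \ref{lem:conformal}. Hence $\mu_z(L)\ge c$, contradicting Lemma \ref{lem:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
\textbf{Step 1: Passing to a smaller scale.}
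Fix $y\in\Omega$, a hyperplane $L$, and $0<\xi\le\theta\le c_0$. Put
\[
\rho=\theta/H(y),\qquad E=B(1)\cap\nb(L,\xi/H(y))\cap\supp\mu_y.
\]
Let $\{t_i\}$ be a maximal $\rho$-separated subset of $E$ in the max norm. The cubes $B_i=B(t_i,\rho)$ cover $E$ and have bounded overlap. Write $y_i=y_{t_i,\rho}\in\Omega$ and $p_i=\mu_y(B_i)/\mu_y(B(1))$. Rescaling each $B_i$ by \eqref{eq:scale} gives
\begin{equation}\label{eq:recursion}
\frac{\mu_y(E)}{\mu_y(B(1))}\le\sum_ip_i\,w(y_i,\xi/\theta).
\end{equation}
Moreover, there is $C_2=C_2(\Gamma)$ such that
\begin{equation}\label{eq:weights}
\sum_ip_iH(y_i)^\beta\le C_2,\qquad\sum_ip_i\le C_2W(2\theta).
\end{equation}
The first bound is Corollary \ref{cor:sum}. For the second, note that the $B_i$ lie in $B(2)\cap\nb(L,2\rho)$. This set has measure at most $w(y_{0,2},\rho)\,\mu_y(B(2))$. Since $H(y_{0,2})\le2H(y)$, we have $w(y_{0,2},\rho)\le W(2\theta)$, and doubling finishes the estimate.

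\medskip\noindent\textbf{Step 2: $W(\xi)\to0$ as $\xi\to0$.}
Take $\theta=c_0$ and $R\ge1$. Split the sum in \eqref{eq:recursion} according to whether $H(y_i)>R$. By the first bound in \eqref{eq:weights},
\[
W(\xi)\le C_2R^{-\beta}+C_2\sup\{w(z,\xi/c_0):z\in\Omega,\ H(z)\le R\}.
\]
Let $\xi\to0$, using Lemma \ref{lem:compact}, and then let $R\to\infty$.

\medskip\noindent\textbf{Step 3: Induction.}
By Step 2 we can fix $\theta\le c_0$ with $C_2W(2\theta)^{1/2}\le\frac12$. Then fix $0<\alpha\le\beta/2$ with $\theta^{-\alpha}\le2$. By \eqref{eq:weights} and the Cauchy--Schwarz inequality,
\[
\sum_ip_iH(y_i)^\alpha\le\Big(\sum_ip_i\Big)^{1/2}\Big(\sum_ip_iH(y_i)^\beta\Big)^{1/2}\le\frac12.
\]
The bound $W(\xi)\le2\xi^\alpha$ is trivial for $\xi\ge\theta$. Suppose it holds for all $\xi\ge\theta^j$, where $j\ge1$, and let $\theta^{j+1}\le\xi\le\theta$. Since $\xi H(y_i)/\theta\ge\theta^j$,
\[
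w(y_i,\xi/\theta)\le W\big(\xi H(y_i)/\theta\big)\le4\xi^\alpha H(y_i)^\alpha.
\]
So the right side of \eqref{eq:recursion} is at most $2\xi^\alpha$. Taking the supremum over $y$ and $L$ completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:translates}}\label{sec:translates}

Normalize so that $S_\ell(\psi)=\|f\|_{C^\ell}=1$, and let implied constants depend on $Q$. Put $\psi_0=\psi-\bms(\psi)$, so that $\|\psi_0\|_{C^1}\ll1$. For $z\in X$ let
\[
I(z)=\int f(t)\,\psi_0(a_su_tz)\,d\mu_z(t).
\]
Trivially $|I(y)|\ll\mu_y(B(1))$. We must show that $|I(y)|\ll H(y)e^{-\kappa_1s}\mu_y(B(1))$. Below, $0<\eta\le\eta_0$, where $\eta_0<1$ is a small constant depending only on $n$.

\medskip\noindent\textbf{Step 1: $I$ is almost constant on $P_\eta y$.}
Let $p\in P_\eta$. By Lemma \ref{lem:conformal} with $h=p$ and $R=1$,
\[
I(py)=\int_{B(2)}f(\tau)\,J\,\psi_0\big((a_sqa_{-s})\,a_su_ty\big)\,d\mu_y(t),
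\]
where $|\tau-t|$, $|J-1|$ and $d(q,e)$ are $O(\eta)$. Conjugation by $a_s$ fixes $MA$ and contracts $\tilde U$, so $d(a_sqa_{-s},e)\ll\eta$ uniformly in $s\ge0$. With doubling, this gives
\begin{equation}\label{eq:lipschitz}
|I(py)-I(y)|\ll\eta\,\mu_y(B(1)).
\end{equation}

\medskip\noindent\textbf{Step 2: An average of $I$ over $P_\eta y$ is small.}
By \eqref{eq:height}, we can write $y=g\Gamma$ with $d(o,\pi(g))\le\log H(y)+O(1)$. Choose a smooth function $\chi_\eta\ge0$ on $P$, supported in $P_\eta$ and equal to $1$ on $P_{\eta/2}$, with $\|\chi_\eta\|_{C^\ell}\ll\eta^{-\ell}$. Define
\[
\varphi(u_tpg)=f(t)\chi_\eta(p),\qquad\Phi(h\Gamma)=\sum_{\gamma\in\Gamma}\varphi(h\gamma),
\]
with $\varphi=0$ off $UPg$. Then $\varphi$ is smooth, $\|\varphi\|_{C^\ell}\ll\eta^{-\ell}$, and $\supp\varphi\subset\mathcal Bg$ for a fixed compact set $\mathcal B\subset G$.

If $h\gamma_1$ and $h\gamma_2$ lie in $\mathcal Bg$, then $\gamma_1^{-1}\gamma_2\in g^{-1}\mathcal B^{-1}\mathcal Bg$, so this element moves $o$ by at most $2\log H(y)+O(1)$. By comparing volumes of balls in $\H^n$, there are $O(H(y)^{2n})$ such elements of $\Gamma$. Since the support of $\Phi$ has bounded Haar measure,
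\[
S_\ell(\Phi)\ll\|\Phi\|_{C^\ell}\ll\eta^{-\ell}H(y)^{2n}.
\]
Unfolding, \eqref{eq:product} and Assumption \ref{ass:mix} now give
\begin{equation}\label{eq:usemix}
\begin{aligned}
\left|\int_P\chi_\eta(p)I(py)\,d\lambda_g(p)\right|
&=\left|\int_X\psi_0(a_sz)\Phi(z)\,d\bms(z)\right|\\
&\ll\eta^{-\ell}H(y)^{2n}e^{-\kappa_0s}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 3: The choice of $\eta$.}
Divide \eqref{eq:usemix} by $\lambda_g(\chi_\eta)\ge\lambda_g(P_{\eta/2})$, and use \eqref{eq:lipschitz} and both bounds in \eqref{eq:lower}. With $N=\ell+\dim MA+2\delta+2n$, we get
\[
|I(y)|\ll\Big(\eta+\big(H(y)/\eta\big)^Ne^{-\kappa_0s}\Big)\mu_y(B(1)).
\]
Put $\kappa_1=\kappa_0/(N+1)$ and $\eta=H(y)e^{-\kappa_1s}$. If $\eta\le\eta_0$, the bracket equals $\eta+e^{-\kappa_1s}\le2\eta$, as required. If $\eta>\eta_0$, the trivial bound suffices. \qed

\section{Proof of Theorem \ref{thm:PS}}\label{sec:PS}

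We first prove the PS half of Theorem \ref{thm:general}. Again we normalize so that $S_\ell(\psi)=1$, put $\psi_0=\psi-\bms(\psi)$, and let implied constants depend on $Q$.

\medskip\noindent\textbf{Step 1: Rescaling.}
Choose $t_0\in B(r/2)\cap\supp\mu_x$ and put
\[
y=x_{t_0,2r}\in\Omega,\qquad s=\log2r,\qquad T=e^s/H(y).
\]
The points $(t_0,2r)$ and $(0,r)$ are a bounded distance apart, so $T\asymp r/H(a_{-\log r}x)$. The map $t\mapsto t_0+2rt$ takes a cube $E$ onto $B(r)$, and $B(1/4)\subset E\subset B(3/4)$. Thus $\mu_y(E)\asymp\mu_y(B(1))$ by doubling. In view of \eqref{eq:scale}, we must show that
\begin{equation}\label{eq:goal}
\left|\int_E\psi_0(a_su_ty)\,d\mu_y(t)\right|\ll T^{-\kappa}\mu_y(B(1)).
\end{equation}
This is trivial for $T\le c_0^{-2}$, so assume that $T>c_0^{-2}$.

Applying Theorem \ref{thm:planes} to the faces of $E$ gives
\begin{equation}\label{eq:boundary}
\mu_y(\nb(\partial E,\xi))\ll(\xi H(y))^\alpha\mu_y(E)\qquad(0<\xi\le1/4).
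\end{equation}

\medskip\noindent\textbf{Step 2: Cutting at an intermediate scale.}
Define $\rho$ by $\rho H(y)=T^{-1/2}$. Then $\rho\le c_0/H(y)$ and $\rho e^s=T^{1/2}$. Fix a smooth $\omega\ge0$, supported in $B(1/2)$, whose translates by $\frac12\Z^{n-1}$ sum to $1$. For $j\in\frac12\Z^{n-1}$, the function $\omega_j(t)=\omega(t/\rho-j)$ is supported in $B(\rho j,\rho/2)$.

Let $\mathcal J$ be the set of $j$ for which $B(\rho j,\rho/2)$ lies in $E$ and meets $\supp\mu_y$. For $j\in\mathcal J$, choose $t_j\in B(\rho j,\rho/2)\cap\supp\mu_y$. The cubes $B(t_j,\rho)$ have bounded overlap.

The function $\1_E-\sum_{j\in\mathcal J}\omega_j$ takes values in $[0,1]$, and it vanishes on $\supp\mu_y$ outside $\nb(\partial E,\rho)$. By \eqref{eq:boundary}, replacing $\1_E$ by $\sum_{j\in\mathcal J}\omega_j$ in \eqref{eq:goal} therefore costs $O(T^{-\alpha/2}\mu_y(B(1)))$.

\medskip\noindent\textbf{Step 3: Summing over the pieces.}
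For $j\in\mathcal J$, put $y_j=y_{t_j,\rho}\in\Omega$ and $f_j(t)=\omega_j(t_j+\rho t)$. This is a translate of $\omega$ supported in $B(1)$. By \eqref{eq:scale}, Theorem \ref{thm:translates}, and the inequality $\min\{1,a\}\le a^\beta$,
\begin{align*}
\left|\int\omega_j(t)\psi_0(a_su_ty)\,d\mu_y(t)\right|
&=\rho^\delta\left|\int f_j(t)\psi_0(a_{s+\log\rho}u_ty_j)\,d\mu_{y_j}(t)\right|\\
&\ll T^{-\beta\kappa_1/2}H(y_j)^\beta\,\mu_y(B(t_j,\rho)).
\end{align*}
By Corollary \ref{cor:sum}, the sum over $j\in\mathcal J$ is $\ll T^{-\beta\kappa_1/2}\mu_y(B(1))$. This proves \eqref{eq:goal} with $\kappa=\frac12\min\{\alpha,\beta\kappa_1\}$.

\medskip\noindent\textbf{Step 4: Diophantine points.}
Let $x$ be $(\eps,s_0)$-Diophantine, and let $r\ge2C_1e^{(2-\eps)s_0}$. We have
\[
d(\mathcal C_0,x)\le d(\mathcal C_0,a_{-s_0}x)+s_0<(2-\eps)s_0,
\]
so $B(r/2)$ meets $\supp\mu_x$ by Lemma \ref{lem:support}. Also $\log r\ge s_0$, so $H(a_{-\log r}x)\ll r^{1-\eps}$. Thus the bound in Theorem \ref{thm:general} is $\ll_QS_\ell(\psi)r^{-\kappa\eps}$, and Theorem \ref{thm:PS} follows with $C=2C_1$. \qed

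\section{Proof of Theorem \ref{thm:Haar}}\label{sec:Haar}

By Step 4 above, it suffices to prove the Haar half of Theorem \ref{thm:general}. We keep the notation of \S\ref{sec:PS}, with $S_\ell(\psi)=1$ and no restriction on $T$. The plan is to find a function $\Psi$ whose PS integrals are the Haar integrals of $\psi$, up to boundary terms.

\medskip\noindent\textbf{Step 1: The function $\Psi$.}
By Lemma \ref{lem:support}, there is $R=R(Q)\ge1$ such that $\supp\mu_z$ meets $B(R/2)$ for all $z\in Q$. Fix a smooth $\chi\ge0$, supported in $B(R)$ and positive on $B(R/2)$. The function $\Theta(z)=\mu_z(\chi)$ is positive on $Q$, and it is smooth by Lemma \ref{lem:conformal}. Define
\[
\phi=\psi/\Theta,\qquad\Psi(z)=\int\chi(t)\,\phi(u_{-t}z)\,dt,
\]
with $\phi=0$ off $Q$. Both functions are smooth, are supported in a compact set depending only on $Q$, and have $S_\ell$ norm $O_Q(1)$.

Since $\Theta(u_tz)=\int\chi(t'-t)\,d\mu_z(t')$, Fubini's theorem gives
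\begin{equation}\label{eq:fubini}
\int F(t)\,\Theta(u_tz)\,dt=\int(\chi*F)\,d\mu_z
\end{equation}
for every $z\in X$ and every bounded, compactly supported Borel function $F$ on $\R^{n-1}$. We use this identity twice.

\medskip\noindent\textbf{Step 2: The means agree.}
Choose $\tilde\phi\in C_c(G)$ with $\sum_\gamma\tilde\phi(h\gamma)=\phi(h\Gamma)$. For $p\in P$, apply \eqref{eq:fubini} with $z=p\Gamma$ and $F(t)=\tilde\phi(u_tp)$, and integrate against $d\lambda_e(p)$. By \eqref{eq:product}, the left side becomes $\br(\phi\Theta)$ and the right side becomes $\bms(\Psi)$. Hence
\begin{equation}\label{eq:means}
\br(\psi)=\bms(\Psi).
\end{equation}

\medskip\noindent\textbf{Step 3: The orbit integrals almost agree.}
Apply \eqref{eq:fubini} with $z=x$ and $F(t)=\1_{B(r)}(t)\phi(u_tx)$. The left side is $\int_{B(r)}\psi(u_tx)\,dt$. The functions $(\chi*F)(t)$ and $\1_{B(r)}(t)\Psi(u_tx)$ are $O_Q(1)$, and they are equal outside $\nb(\partial B(r),R)$. Therefore
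\begin{align*}
\left|\int_{B(r)}\psi(u_tx)\,dt-\int_{B(r)}\Psi(u_tx)\,d\mu_x(t)\right|
&\ll_Q\mu_x\big(\nb(\partial B(r),R)\big)\\
&\ll_QT^{-\kappa}\mu_x(B(r)).
\end{align*}
For $T\ge4R$, the last inequality is \eqref{eq:boundary} with $\xi=R/(2r)\le1/4$, because $\xi H(y)=R/T$ and $\kappa\le\alpha$. For $T<4R$ it follows from doubling, because
\[
\nb(\partial B(r),R)\subset B(t_0,3Rr)\quad\text{and}\quad B(t_0,r/2)\subset B(r).
\]

Now divide by $\mu_x(B(r))$, apply the PS half of Theorem \ref{thm:general} to $\Psi$, and use \eqref{eq:means}. This completes the proof of Theorems \ref{thm:general} and \ref{thm:Haar}. \qed

\section{Appendix: The Range of Radii}\label{sec:range}

Nothing above depends on this section, which justifies the remarks after Theorem \ref{thm:Haar}.

\begin{proposition}\label{prop:range}
There is $c_1=c_1(\Gamma)>0$ such that, for every $0<\eps<1$ and all large $s_0$, some $(\eps,s_0)$-Diophantine point $x$ satisfies $\mu_x(B(c_1e^{(2-\eps)s_0}))=0$.
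\end{proposition}

\begin{proof}
Since $\Gamma$ is geometrically finite and has infinite covolume, $\Lambda\ne\partial\H^n$. Choose $z=g\Gamma$ such that $g^+\notin\Lambda$ and $g^-$ is fixed by a loxodromic element of $\Gamma$. There are $D,\rho_0>0$ with $d(\mathcal C_0,a_{-s}z)\le D$ for all $s\ge0$, and with $\mu_z(B(\rho_0))=0$.

Let $(1-\eps)s_0>D$, and put $\tau=(2-\eps)s_0-D-1$ and $x=a_\tau z$. For $s\ge s_0$,
\[
d(\mathcal C_0,a_{-s}x)\le D+\max\{\tau-s,0\}<(1-\eps)s,
\]
so $x$ is $(\eps,s_0)$-Diophantine. By \eqref{eq:scale}, $\mu_x(B(\rho_0e^\tau))=0$.
\end{proof}

Thus the averages in Theorems \ref{thm:PS} and \ref{thm:Haar} need not be defined for $r\le c_1e^{(2-\eps)s_0}$. Requiring a nonzero denominator does not rescue the range $r\gg s_0$, as the following two examples show.

Suppose first that $\Gamma$ has a cusp. Repeat the construction with $g^+$ parabolic. Then $x$ is again $(\eps,s_0)$-Diophantine, and $x\in\Omega$, so $\mu_x(B(r))>0$ for all $r>0$. By \eqref{eq:horoball}, $H(u_tx)\gg e^\tau/(1+|t|^2)$. Fix $\psi\ge0$ with $\bms(\psi)>0$ and $\br(\psi)>0$, and take $r=e^{\tau/3}$. For large $s_0$ both averages of $\psi$ vanish. So \eqref{eq:PS} and \eqref{eq:Haar} fail as $s_0\to\infty$, with any fixed constant and any positive exponent, although $r/s_0\to\infty$.

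Suppose instead that $\Gamma$ is convex cocompact, and fix $\psi\ge0$ that is positive on $\Omega$. Let $x$ be as in Proposition \ref{prop:range}, and let $r_*\ge c_1e^{(2-\eps)s_0}$ be the least radius for which $B(r_*)$ meets $\supp\mu_x$. As $r$ decreases to $r_*$, the positive numbers $\mu_x(B(r))$ tend to $\mu_x(\partial B(r_*))$, which is $0$ by Lemma \ref{lem:null}. Meanwhile $\int_{B(r)}\psi(u_tx)\,dt\ge\int_{B(r_*)}\psi(u_tx)\,dt>0$. So the left side of \eqref{eq:Haar} is unbounded.

\end{document}
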